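\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Dp}{\mathcal{D}^p_\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Composition Operators and Semigroups on the Besov Scale]
{Composition Operators and Semigroups on the Besov Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p<2$, univalent self-maps of the disk, and even the members of a semigroup, can induce unbounded composition operators on the Besov space $\B_p$. We determine how far this failure extends in the scale $\Dp$ of functions with $f'\in L^p((1-|z|)^\alpha dA)$, $0<p<2$. Every self-map of bounded valence induces a bounded operator when $\alpha+1>\beta(p)$, where $\beta$ is the universal integral means spectrum of bounded univalent functions. This is false when $\alpha+1<\beta(p)$. The main step is to show that bounded functions of any finite valence have the same universal spectrum as univalent ones. Combined with a recent estimate for $\beta$, this shows that their Taylor coefficients are $O(n^{-3/4})$. For semigroups the threshold is explicit: all of them are strongly continuous on $\Dp$ if and only if $\alpha>p-2$.
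\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $H(\D)$ the space of functions analytic there. A function in $H(\D)$ has \emph{bounded valence} if, for some $m$, it takes no value more than $m$ times, counting multiplicity. An analytic map $\phi:\D\to\D$ induces the composition operator $C_\phi f=f\circ\phi$. By a \emph{semigroup} we mean a family $\{\phi_t\}_{t\ge0}$ of such maps for which
\begin{enumerate}
\item[(SG1)] $\phi_0$ is the identity;
\item[(SG2)] $\phi_s\circ\phi_t=\phi_{s+t}$ whenever $s,t\ge0$;
\item[(SG3)] $\phi_t(z)$ is jointly continuous in $t$ and $z$.
\end{enumerate}
The members of a semigroup are univalent \cite{BP}. Put $C_t=C_{\phi_t}$. The semigroup \emph{acts} on a space $X\subset H(\D)$ if each $C_t$ is bounded on $X$. If in addition $C_tf\to f$ in $X$ as $t\to0$ for all $f\in X$, we write $[\phi_t,X]=X$.

For $p>0$ and $\alpha>-1$, the space $\Dp$ consists of the $f\in H(\D)$ with
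$$
\|f\|_{p,\alpha}^p=|f(0)|^p+\int_\D|f'(z)|^p(1-|z|)^\alpha\,dA(z)<\infty .
$$
This scale contains the Besov spaces $\B_p=\mathcal D^p_{p-2}$, the Hardy space $H^2=\mathcal D^2_1$, and, for $\alpha>p-1$, the weighted Bergman spaces.

\subsection{The range $p<2$}
When $p\ge2$ and $\alpha\ge p-2$, the Schwarz--Pick lemma and a change of variables show that $C_\phi$ is bounded on $\Dp$ for every $\phi$ of bounded valence. That argument breaks down for $p<2$. Anderson, Jovovic and Smith \cite{AJS} proved that $[\phi_t,\B_p]=\B_p$ for every semigroup if $p\ge2$, and they constructed semigroups that do not act on $\B_p$ if $1<p<2$. One would therefore like to know how much the space must be enlarged before the positive results return.

Choe, Koo and Smith \cite{CKS} showed, in the language of holomorphic Sobolev spaces, that for $p<2$ all symbols of bounded valence induce bounded operators when $\alpha+1>p/2$. They left the sharpness of this range open. The recent study of semigroups by Chalmoukis and Moreno \cite{CM} assumes $\alpha\ge0$ when $p<2$.

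Our answer involves the integral means spectrum
$$
\beta_f(p)=\limsup_{r\to1}\frac{\log\int_0^{2\pi}|f'(re^{it})|^p\,dt}{\log\frac1{1-r}},
\qquad \beta(p)=\sup_f\beta_f(p),
$$
where the supremum is over all bounded univalent $f\in H(\D)$.

\begin{thm}\label{main}
Let $0<p<2$ and $\alpha>-1$.
\begin{enumerate}
\item If $\alpha+1>\beta(p)$, then $C_\phi$ is bounded on $\Dp$ for every analytic self-map $\phi$ of bounded valence. If $\alpha+1<\beta(p)$, then $C_\phi$ is unbounded for some univalent self-map $\phi$.
\item $[\phi_t,\Dp]=\Dp$ for every semigroup $\{\phi_t\}$ if and only if $\alpha>p-2$.
\end{enumerate}
\end{thm}

Following the proof of Brennan's conjecture in \cite{OAI}, Binder, Ivrii, Prause and Smirnov \cite[Theorem 1.1]{BIPS} have shown that
\begin{align}\label{BIPS}
\beta(p)<p^2/4,\qquad 0<p<2 .
\end{align}
So part (1) applies whenever $\alpha+1\ge p^2/4$, and the range in \cite{CKS} is not sharp for any $p<2$. We use (\ref{BIPS}) only to put numbers into our results.

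Behind part (1) is a theorem about multivalent functions:
$$
\beta_f(p)\le\beta(p)\quad\text{for every bounded $f$ of bounded valence;}
$$
see Theorem \ref{spectrum}. Thus allowing finitely many sheets, with any number of branch points, does not enlarge the universal spectrum.

This bears on a classical coefficient problem. If $f=\sum a_nz^n$ has bounded valence and $|f(z)|=O((1-|z|)^{-\lambda})$, then $a_n=O(n^{\lambda-1})$ provided $\lambda>1/2$. That result, which goes back to Littlewood, Paley and Spencer, holds for mean valent functions, and for them $1/2$ cannot be lowered; see \cite[Ch.~3]{Hay}. For univalent functions it can be lowered \cite{CP,Bae,MP}. Corollary \ref{coeff} shows that $\lambda\ge1/4$ suffices for every finite valence. We know of no earlier improvement on $1/2$ that is independent of the valence.

The proof of (1) passes from univalent functions to polynomials, from polynomials to subharmonic functions, and from these to multivalent functions by induction on the number of sheets. The first two steps, in Section 3, are forms of the principle that disconnecting a boundary does not enlarge the spectrum of harmonic measure. That principle was proved for polynomial Julia sets in \cite{BMS}, was announced in general by Binder and Jones, and was applied to Littlewood's problem on polynomials in \cite{BS1}. We prove the forms that we need, by adapting the variation of critical values used by Eremenko and Hayman \cite{EH}. The induction is in Section 4. Part (2) is proved in Section 5, directly from the infinitesimal generator.

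\vskip .2in
{\it Notation for constants.}
We write $X\lesssim Y$ or $Y\gtrsim X$ when $X/Y$ is bounded above, and $X\approx Y$ when it is bounded above and away from zero. These bounds, and the positive constants $C$ and $c$, may depend on $p$, $\alpha$ and other parameters held fixed in the statement being proved.

\section{Background}

\subsection{The spaces $\Dp$}
From now on $0<p<2$, $\alpha>-1$, and
$$
q=2-p,\qquad \theta=\alpha+q .
$$
Since integral means increase with $r$, we have $f\in\Dp$ if $\beta_f(p)<\alpha+1$, and $f\notin\Dp$ if $\beta_f(p)>\alpha+1$.

Call $\alpha$ \emph{admissible} if $\alpha+1>\beta(p)$. In that case $\Dp$ contains every bounded univalent function. Moreover $\theta>0$. This is clear if $p\le1$, and for $1<p<2$ it holds because $\B_p$ does not contain every bounded univalent function \cite[Prop.~3.4]{AJS}. Admissibility is an open condition. We write $\alpha'$ for a fixed admissible number smaller than $\alpha$, and $\theta'=\alpha'+q$.

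Let $D(a,r)$ be the open disk with center $a$ and radius $r$, and for $a\in\D$ let $D_a=D(a,(1-|a|)/8)$. Each $f\in H(\D)$ defines a measure on $\C$ by
$$
\mu_f(E)=\int_{f^{-1}(E)}|f'(z)|^p(1-|z|)^\alpha\,dA(z).
$$
We need the standard Carleson measure test.

\begin{lem}\label{carleson}
Suppose $\phi$ is an analytic self-map of $\D$ and $\mu_\phi(D_a)\le M(1-|a|)^{\alpha+2}$ for all $a\in\D$. Then $C_\phi$ is bounded on $\Dp$, with a bound depending only on $p$, $\alpha$, $M$ and an upper bound for $|\phi(0)|$ less than $1$.
\end{lem}

\begin{proof}
Bound $|f'(w)|^p$ by its mean over $D(w,(1-|w|)/10)$. If $a$ lies in this disk, then $w\in D_a$ and $1-|a|\approx1-|w|$. By Fubini's theorem,
$$
\int|f'|^p\,d\mu_\phi\lesssim\int_\D|f'(a)|^p\frac{\mu_\phi(D_a)}{(1-|a|)^2}\,dA(a)\le M\|f\|^p_{p,\alpha}.
$$
The same pointwise bound for $f'$ controls $|f(\phi(0))|$.
\end{proof}

\subsection{Some function theory}
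Let $\Sigma$ be the class of univalent functions $F(z)=z+O(1/z)$ on $\{|z|>1\}$, and let $K_F$ be the continuum omitted by $F$. The following estimates are classical; see \cite[Ch.~1 and 3]{Pom}:
\begin{gather}
K_F\subset\overline{D(0,2)},\qquad |F(z)-z|\le3,\qquad |F'(z)|\ge1-|z|^{-2},\label{sigma1}\\
\tfrac14(|z|-1)|F'(z)|\le\dist(F(z),K_F)\le(|z|^2-1)|F'(z)|.\label{sigma2}
\end{gather}

The definition of $\beta(p)$ concerns one function at a time, whereas we need a uniform estimate. It comes from a gluing argument of a kind familiar from \cite{CJ}.

\begin{lem}\label{uniform}
If $\alpha$ is admissible, then
$$
\sup_{F\in\Sigma}\int_{1<|z|<3}|F'(z)|^p(|z|-1)^\alpha\,dA(z)<\infty .
$$
\end{lem}

\begin{proof}
Let $E=\{1<|z|<3,\ \im z>0\}$ and let $I(F)$ be the integral over $E$. Since $-F(-z)\in\Sigma$, it is enough to bound $I(F)$.

Take any sequence $F_1,F_2,\dots$ in $\Sigma$. Let $L_j$ be the union of $K_{F_j}$ and the curve $F_j(-is)$, $s>1$, stopped when it first meets the line $\im w=-10$. By (\ref{sigma1}), $L_j$ is a continuum in the rectangle $\Pi=[-3,3]\times[-10,2]$. Put
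$$
T_j(w)=4^{-j}(w+100+10i),\qquad S=(0,200)^2,\qquad \Omega_0=S\setminus\bigcup_jT_j(\Pi).
$$
Let $\Omega$ be the component of $S\setminus\bigcup_j T_j(L_j)$ that contains $\Omega_0$. Each $T_j(L_j)$ meets the bottom edge of $S$, so $\Omega$ is simply connected. Let $f:\D\to\Omega$ be a Riemann map taking $0$ to the center of $S$, and let $g_\Omega=-\log|f^{-1}|$ be Green's function.

Let $U$ be the annulus $1<|z|<6$ with the negative imaginary axis removed, and let $z_*=11i/2$. The set $T_jF_j(U)$ lies in $T_j(D(0,9))$ and misses every $T_k(L_k)$. The point $T_jF_j(z_*)$ lies in $T_j(\overline{D(z_*,3)})$, a compact subset of $\Omega_0$. Hence $h=g_\Omega\circ T_j\circ F_j$ is positive and harmonic on $U$. Comparison with Green's function of $\Omega_0$ gives $h(z_*)\ge c_j$. Here and below, $c_j$ denotes a positive number that does not depend on the sequence $F_1,F_2,\dots$. Harnack's inequality now gives $h(z)\ge c_j(|z|-1)$ on $E$.

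By (\ref{sigma2}), the distance from $T_jF_j(z)$ to $\partial\Omega$ is at most $4^{1-j}(|z|-1)|F_j'(z)|$ for $z\in E$. Koebe's theorem and two changes of variable yield
$$
\|f\|^p_{p,\alpha}\gtrsim\int_\Omega\dist(w,\partial\Omega)^{-q}\bigl(1-e^{-g_\Omega(w)}\bigr)^\theta dA(w)\ge c_jI(F_j)
$$
for every $j$. If $I$ were unbounded, we could choose $F_j$ with $c_jI(F_j)>j$. Then $f$ would be a bounded univalent function outside $\Dp$, contrary to admissibility.
\end{proof}

We quote two more results. The first follows from Teichm\"uller's estimate for the modulus of a ring \cite[Lemma 7.38]{Vuo}, after reflecting $v$ in a circle $|z|=s<1$ that surrounds both continua.

\begin{lem}\label{capacity}
Let $E_0,E_1\subset\D$ be disjoint nondegenerate continua. If $v$ is locally Lipschitz on $\D$, with $v=0$ on $E_0$ and $v=1$ on $E_1$, then
$$
\int_\D|\nabla v|^2\,dA\gtrsim 1\Big/\log\Bigl(2+\frac{\dist(E_0,E_1)}{\min\{\diam E_0,\diam E_1\}}\Bigr).
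$$
\end{lem}

\begin{lem}\label{hormander}\cite[Theorem 4.4.2]{Hor}
If $W$ is subharmonic on $\C$ and $\omega\in L^2(e^{-W}dA)$, then $\bar\partial v=\omega$ has a solution satisfying
$$
\int_\C|v|^2e^{-W}(1+|w|^2)^{-2}\,dA\le\int_\C|\omega|^2e^{-W}\,dA .
$$
\end{lem}

\section{Polynomials and subharmonic functions}

Throughout this section $\alpha$ is admissible. For a polynomial $P$ of degree $n\ge1$, put
$$
\Phi(P)=\int_{\{|P|<1\}}|P'|^q\,dA=\int_\D\sum_{P(w)=v}|P'(w)|^{-p}\,dA(v).
$$
Translation of the variable does not change $\Phi$. So, when $n\ge2$, we may assume that a monic $P$ belongs to the space $\mathcal P_n\cong\C^{n-1}$ of monic polynomials whose zeros have sum $0$. We begin with connected lemniscates.

\begin{lem}\label{connected}
If $P\in\mathcal P_n$, $n\ge2$, has all its critical values in $\overline\D$, then its zeros lie in $\overline{D(0,2)}$ and $\Phi(P)\lesssim n^\theta$.
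\end{lem}

\begin{proof}
Let $K=\{|P|\le1\}$. The complement of $K$ is connected, and $P$ is an unbranched covering of it onto $\{|v|>1\}$. Hence a branch of $P^{1/n}$ is univalent there. Its inverse $F$ belongs to $\Sigma$, and $K=K_F$. This gives the first assertion.

For $w\in K$, let $r(w)$ be the distance from $w$ to the curve $\{|P|=2\}=F(\{|z|=2^{1/n}\})$. Cauchy's estimate gives $|P'(w)|\le2/r(w)$. By (\ref{sigma1}) and (\ref{sigma2}), $n^{-2}\lesssim r(w)\le7$. So $K$ is the union of $O(\log 2n)$ sets
$$
K_\delta=\{w\in K:\delta/2<r(w)\le\delta\},
$$
with $\delta$ a power of $2$. If $w_1,\dots,w_M$ is a maximal $\delta$-separated subset of $K_\delta$, then $\int_{K_\delta}|P'|^q\,dA\lesssim M\delta^p$. It therefore suffices to prove that
\begin{align}\label{count}
M\delta^p\lesssim n^{\theta'}\log^p2n .
\end{align}

This is trivial for $\delta>1/16$, so assume $\delta\le1/16$. Choose $|\zeta|=1$ with $|F(2^{1/n}\zeta)-w_i|\le\delta$. By (\ref{sigma1}) and (\ref{sigma2}), $\dist(F(2\zeta),K)\ge3/16>2\delta$. Hence the curve $F(s\zeta)$, $2^{1/n}\le s\le2$, leaves $D(w_i,2\delta)$, and it has length at least $\delta$ before doing so. The integral of $1/(s-1)$ over this range is at most $\log 2n$. So there is a point $z_i$ with $2^{1/n}\le|z_i|\le2$ and $|F(z_i)-w_i|\le2\delta$ such that
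$$
\frac{\delta}{\log 2n}\le(|z_i|-1)|F'(z_i)|\le8\delta .
$$
The upper bound here is (\ref{sigma2}).

On $\Delta_i=D(z_i,(|z_i|-1)/2)$ the distortion theorem gives $|F'|\approx|F'(z_i)|$. Thus $F(\Delta_i)\subset D(w_i,C\delta)$, and so the disks $\Delta_i$ have bounded overlap. Moreover,
$$
\int_{\Delta_i}|F'|^p(|z|-1)^{\alpha'}dA\approx\bigl((|z_i|-1)|F'(z_i)|\bigr)^p(|z_i|-1)^{\theta'}
\gtrsim\frac{\delta^p\,n^{-\theta'}}{\log^p2n}.
$$
Summing over $i$ and applying Lemma \ref{uniform} with $\alpha'$ gives (\ref{count}).
\end{proof}

The maximum principle removes the hypothesis on the critical values.

\begin{prop}\label{poly}
Every monic polynomial of degree $n$ satisfies $\Phi(P)\lesssim n^\theta$. Every polynomial $P$ of degree less than $n$, monic or not, satisfies
\begin{align}\label{localpoly}
\int_{\{|w|<2,\ |P(w)|<1\}}|P'|^q\,dA\lesssim n^\theta .
\end{align}
\end{prop}

\begin{proof}
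The monic case is trivial for $n=1$, so let $n\ge2$. By dominated convergence, $\Phi$ is continuous on $\mathcal P_n$. If the zero set of $P$ has diameter $d$, then every point of $\{|P|<1\}$ is within $(2/d)^{1/(n-1)}$ of a zero. So the area of this set tends to $0$ as $P\to\infty$ in $\mathcal P_n$. Since $\int_{\{|P|<1\}}|P'|^2dA=\pi n$, H\"older's inequality shows that $\Phi(P)\to0$ as well. Therefore $\Phi$ attains its maximum, on a compact subset of $\mathcal P_n$.

List the critical values of $P$, with multiplicity, as $v_1(P),\dots,v_{n-1}(P)$. Among the maximizers choose $P_0$ for which $\sum_j\max\{1,|v_j(P_0)|\}$ is least, and write $v_j=v_j(P_0)$. By Lemma \ref{connected} it is enough to show that all $|v_j|\le1$.

Suppose that $|v_1|>1$. Consider the set of pairs $(P,\lambda)\in\mathcal P_n\times\C$ for which
$$
\prod_{j\ge1}\bigl(v-v_j(P)\bigr)\equiv(v-\lambda)\prod_{j\ge2}(v-v_j).
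$$
It is defined by $n-1$ polynomial equations in $\C^n$, so it has positive dimension at $(P_0,v_1)$. Hence it contains a nonconstant analytic disk $\zeta\mapsto(P_\zeta,\lambda(\zeta))$ passing through this point at $\zeta=0$.

The function $\lambda(\zeta)$ is not constant. Indeed, the members of $\mathcal P_n$ with prescribed critical values form an algebraic set. This set is bounded, by Lemma \ref{connected} and scaling, and is therefore finite.

Shrink the disk so that $|\lambda(\zeta)|>1$ on it. For $v\in\D\setminus\{v_2,\dots,v_{n-1}\}$, the roots of $P_\zeta(w)=v$ are then simple for all $\zeta$, and they depend analytically on $\zeta$. So $\sum_{P_\zeta(w)=v}|P_\zeta'(w)|^{-p}$ is subharmonic in $\zeta$. Integrating in $v$, we see that $\Phi(P_\zeta)$ is subharmonic. It has a maximum at $\zeta=0$, so it is constant. But $\lambda$ is an open map, so there are maximizers $P_\zeta$ with $1<|\lambda(\zeta)|<|v_1|$. This contradicts the choice of $P_0$.

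To prove (\ref{localpoly}), let $Q(w)=(P(w)+(w/3)^n)/2$. On the set of integration, $|Q|<1$ and $|P'|\le2|Q'|+1$. With $s=3\cdot2^{1/n}$, the polynomial $Q(sw)$ is monic, and so $\Phi(Q)\lesssim s^pn^\theta\lesssim n^\theta$.
\end{proof}

We now turn to subharmonic functions. Let $\Q$ be the family of dyadic squares $R$ that meet $\D$ and have side $\ell(R)\le2^{-6}$. With $c_R$ the center of $R$, put
$$
R^*=D(c_R,2\ell(R)),\qquad R^{**}=D(c_R,10\ell(R))\subset D(0,6/5).
$$
The next result limits the number of squares on which a nonnegative subharmonic function oscillates by a fixed fraction of its size.

\begin{prop}\label{subharm}
Let $H\ge1$ and $0<\gamma,\kappa\le1$. Suppose $u:D(0,3/2)\to[0,1]$ is subharmonic and $|u(w)-u(w')|\le H|w-w'|^\gamma$. Put $s_R=\sup_{R^{**}}u$. Then
$$
\sum_{R\in\Q:\ \osc_{R^*}u\,\ge\,\kappa s_R}\ell(R)^p\,s_R^\theta\le C(p,\alpha,H,\gamma,\kappa).
$$
\end{prop}

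\begin{proof}
Group the squares in the sum according to their side $\ell$ and the power $\eps$ of $2$ for which $\eps/2<s_R\le\eps$. H\"older continuity forces $\ell\gtrsim\eps^{1/\gamma}$. So only boundedly many squares have $\eps$ above a given constant, and we may assume that $\eps$ is small. Put $L=\log(1/\eps)$. For each $\eps$ there are $O(L)$ possible values of $\ell$. It is thus enough to show that a group of $M$ squares satisfies
\begin{align}\label{group}
M\ell^p\lesssim L^{C}\eps^{-\theta'}.
\end{align}

Let $n=\lceil L^2/\eps\rceil$ and $\rho=(Hn)^{-1/\gamma}$. Then $\rho\le\ell$, and both $\log(1/\rho)$ and $\log M$ are $O(L)$. Also, $nu$ changes by at most $1$ over distances at most $\rho$.

\smallskip
First we approximate $nu$ by the logarithm of a polynomial, by the usual $\bar\partial$ method (compare \cite{Dem}). Define $U=\max\{u,14\log(|w|/1.3)\}$ for $|w|<3/2$, and $U=14\log(|w|/1.3)$ elsewhere. Then $U$ is subharmonic on $\C$ and equals $u$ on $D(0,1.3)$.

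Given $a\in D(0,6/5)$, take a smooth cutoff $\chi$ supported in $D(a,\rho)$, equal to $1$ on $D(a,\rho/2)$, with $|\nabla\chi|\lesssim1/\rho$. Apply Lemma \ref{hormander} with $\omega=\bar\partial\chi$ and $W=2nU+2\log|w-a|$. The solution $v$ is analytic near $a$, and the singularity of $W$ forces $v(a)=0$. So $P_a=e^{nu(a)}(\chi-v)$ is entire, $P_a(a)=e^{nu(a)}$, and
$$
\int_\C|P_a|^2e^{-2nU}(1+|w|^2)^{-3}\,dA\lesssim\rho^{-2}.
$$
It follows that $P_a$ is a polynomial of degree less than $14n+2$. Taking means over disks of radius $\rho$ gives $|P_a|\lesssim\rho^{-2}e^{nu}$ on $D(0,6/5)$.

For each $R$ in the group, choose $a_R,b_R\in R^*$ with $u(a_R)-u(b_R)\ge\kappa\eps/4$. Form $P=\sum_R\pm P_{a_R}$ with independent random signs. Whatever the other signs are, at least one choice of the sign of $P_{a_R}$ gives $|P(a_R)|\ge|P_{a_R}(a_R)|$. So we can fix the signs in such a way that
\begin{align}\label{approx}
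\log|P|\le nu+CL\ \text{ on }D(0,6/5),\qquad \log|P(a_R)|\ge nu(a_R),
\end{align}
the second inequality holding for at least $M/2$ of the squares.

\smallskip
Next we show that each of these squares contributes to an integral of the form (\ref{localpoly}). The function $h(s)=\max_{|w-b_R|\le s}\log|P(w)|$ is convex in $\log s$. By (\ref{approx}),
$$
h(4\ell)-h(\rho)\ge\kappa L^2/4-CL,\qquad 0\le h(4\ell)\le h(8\ell)\lesssim L^2 .
$$
Since $\log(4\ell/\rho)\lesssim L$ and $L$ is large, the left derivative of $h$ with respect to $\log s$ is at least $1$ at $s=4\ell$. Let $w_R$ be a point of maximum modulus of $P$ on $|w-b_R|=4\ell$. Differentiating along the radius through $w_R$ gives
$$
|P'(w_R)|\ge|P(w_R)|/(4\ell).
$$
Convexity also gives $h(4\ell+\ell/L^2)\le h(4\ell)+C$. Hence there is an integer $k$, with $0\le k\lesssim L^2$, such that $|P|<e^k\lesssim|P(w_R)|$ on $\Delta_R=D(w_R,\ell/L^2)$. As $|P'|^q$ is subharmonic,
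$$
\int_{\Delta_R}|e^{-k}P'|^q\,dA\gtrsim\ell^2L^{-4}\ell^{-q}=\ell^pL^{-4}.
$$

The disks $\Delta_R\subset R^{**}$ have bounded overlap. For each $k$, apply (\ref{localpoly}) to $e^{-k}P$, with $\alpha'$ in place of $\alpha$. Adding the results gives $M\ell^pL^{-4}\lesssim L^2n^{\theta'}$, which is (\ref{group}).
\end{proof}

\section{Composition operators on $\Dp$}

Let $f\in H(\D)$ be nonconstant, and put $g(z)=\log(1/|z|)$. By an \emph{$m$-sheeted piece over} $D(a,2r)$ we mean a union $X$ of components of $f^{-1}(D(a,2r))$ such that $X\subset\{|z|>1/2\}$ and $f|_X$ takes no value more than $m$ times. Its \emph{height} is $\sigma=\sup_Xg$. Note that $\sigma<1$ and that $g\approx1-|z|$ on $X$.

For $w\in D(a,2r)$, list the values of $g$ at the solutions $z\in X$ of $f(z)=w$. Repeat them according to multiplicity, arrange them in decreasing order, and complete the list with zeros:
$$
N_1(w)\ge N_2(w)\ge\dots\ge N_m(w)\ge N_{m+1}(w)=0 .
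$$
Put $u_j=N_1+\dots+N_j$. Thus $u_m$ is the Nevanlinna counting function of $f|_X$.

\begin{lem}\label{sheets}
There are $\rho_0,\gamma\in(0,1)$ and $H\ge1$, depending only on $m$, such that the following hold for all $w,w'\in D(a,3r/2)$.
\begin{enumerate}
\item If $\rho\le\rho_0r$, each component of $X\cap f^{-1}(D(w,\rho))$ has diameter at most $(\rho/r)^\gamma\sigma$.
\item $|N_j(w)-N_j(w')|\le H\sigma(|w-w'|/r)^\gamma$.
\item Each $u_j$ is subharmonic on $D(a,3r/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\rho\le r/4$ and let $V$ be such a component. Let $V'\subset X$ be the component of $f^{-1}(D(w,r/2))$ containing $V$. Define
$$
v=\frac{\log^+(|f-w|/\rho)}{\log(r/2\rho)}\ \text{ on }V',\qquad v=1\ \text{ on }\D\setminus V'.
$$
This function is locally Lipschitz, and its Dirichlet integral is at most $2\pi m/\log(r/2\rho)$. It vanishes on $V$ and equals $1$ on the disk $\{|z|\le e^{-\sigma}\}$, which has diameter at least $1$. If $V$ contains an arc of diameter $d$, Lemma \ref{capacity} gives
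$$
\log\Bigl(2+\frac{\sigma}{\min\{d,1\}}\Bigr)\ge\frac cm\log\frac r{2\rho}.
$$
For suitable $\gamma$ and $\rho_0$ this implies $\min\{d,1\}\le(\rho/r)^\gamma\sigma$. The right side is less than $1$, so (1) follows.

(2) Since $0\le N_j\le\sigma$, we may assume that $|w-w'|<\rho\le\rho_0r$. By (1), $g$ oscillates by at most $\eta=2(\rho/r)^\gamma\sigma$ on each component of $X\cap f^{-1}(D(w,\rho))$. Suppose $N_j(w)>\eta$, and consider the components containing the first $j$ solutions of $f(z)=w$. On them $g\ge N_j(w)-\eta>0$, so they are relatively compact in $\D$. Hence $f$ maps each of them properly onto $D(w,\rho)$, and takes the value $w'$ there as often as $w$. Thus $N_j(w')\ge N_j(w)-\eta$, which is trivial if $N_j(w)\le\eta$. Now interchange $w$ and $w'$, and let $\rho\to|w-w'|$.

(3) Fix $w_0$ and write $u_j(w_0)=\sum_i\nu_ig(z_i)$. Here the $z_i$ are distinct solutions of $f(z)=w_0$, of multiplicities $m_i\ge\nu_i$, and $\sum\nu_i\le j$. For $w$ near $w_0$, the equation $f(z)=w$ has $m_i$ solutions near $z_i$. Their product is analytic in $w$, so the sum $h_i(w)$ of the values of $g$ at them is harmonic. The largest $\nu_i$ of these values add up to at least $\nu_ih_i(w)/m_i$. Therefore $u_j\ge\sum_i\nu_ih_i/m_i$ near $w_0$, with equality at $w_0$. So the continuous function $u_j$ has the local sub-mean value property.
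\end{proof}

The next estimate is the main one. Near points where the sheets have comparable heights, they are controlled by the functions $u_j$. Where the lower sheets separate from the upper ones, they form a piece with fewer sheets.

\begin{prop}\label{local}
Let $\alpha$ be admissible. If $X$ is an $m$-sheeted piece over $D(a,2r)$ of height $\sigma$, then
$$
\int_{X\cap f^{-1}(D(a,r))}|f'|^p(1-|z|)^\alpha\,dA\le C(p,\alpha,m)\,r^p\sigma^\theta .
$$
\end{prop}

\begin{proof}
We use induction on $m$; for $m=0$ the piece is empty. Replacing $f$ by $(f-a)/r$, we may assume that $a=0$ and $r=1$.

Let $\kappa=1/(8m)$, and for $R\in\Q$ let $\sigma_R=\sup_{R^*}N_1$. Call $R$ \emph{active} if $\osc_{R^*}N_j>\kappa\sigma_R$ for some $j$, and \emph{calm} otherwise. We first show that
\begin{align}\label{active}
\sum_{R\text{ active}}\ell(R)^p\sigma_R^\theta\lesssim\sigma^\theta .
\end{align}

Let $T$ be the part of this sum with $\ell(R)\ge2^{-J}$, which is finite. Squares of side greater than $2^{-9}$ contribute $O(\sigma^\theta)$. Any other square $R$ has an ancestor $R'\in\Q$ of side $8\ell(R)$, and $R^{**}\subset(R')^*$. Fix $\Lambda\ge2$ with $\Lambda^\theta\ge128$.

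If $\sigma_{R'}>\Lambda\sigma_R$, then $N_1$ oscillates by at least $\sigma_{R'}/2$ on $(R')^*$, so $R'$ is active. Each $R'$ arises from at most $64$ squares $R$. So these squares contribute at most $64\Lambda^{-\theta}T\le T/2$.

Suppose instead that $\sigma_{R'}\le\Lambda\sigma_R$. Since $N_j=u_j-u_{j-1}$, with $u_0=0$, some $u_i$ satisfies
$$
\osc_{R^*}u_i\ge\kappa\sigma_R/2,\qquad \sigma_R\le\sup_{R^{**}}u_i\le m\Lambda\sigma_R .
$$
By Lemma \ref{sheets}, Proposition \ref{subharm} applies to each function $u_i/(m\sigma)$, with $\kappa/(2m\Lambda)$ in place of $\kappa$. So these squares contribute $O(\sigma^\theta)$. Thus $T\le T/2+C\sigma^\theta$, and letting $J\to\infty$ proves (\ref{active}).

\smallskip
If $w\in\D\cap f(X)$, then $N_1(w)>0$, and by continuity all small squares containing $w$ are calm. Hence the maximal calm squares cover $\D\cap f(X)$. Each of them either has side $2^{-6}$ or has an active parent. By (\ref{active}), the sum of $\ell(R)^p\sigma_R^\theta$ over these squares is $O(\sigma^\theta)$. It remains to prove that
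\begin{align}\label{calm}
\int_{X\cap f^{-1}(D(c_R,\ell))}|f'|^p(1-|z|)^\alpha\,dA\lesssim\ell^p\sigma_R^\theta
\end{align}
for every calm $R$ with $\sigma_R>0$, where $\ell=\ell(R)$.

We have $N_1(c_R)\ge7\sigma_R/8$ and $N_{m+1}=0$. So there is an $i\le m$ with $N_i(c_R)-N_{i+1}(c_R)\ge7\kappa\sigma_R$. Let $b$ be the average of $N_i(c_R)$ and $N_{i+1}(c_R)$. Then $b\approx\sigma_R$, and since $R$ is calm,
$$
N_i>b>N_{i+1}\quad\text{throughout }R^* .
$$
Consequently $g\ne b$ on $X\cap f^{-1}(R^*)$. This set therefore splits into two pieces over $R^*$, namely $X^+$, where $g>b$, and $X^-$, where $g<b$. Both have height at most $\sigma_R$.

The piece $X^-$ has at most $m-i\le m-1$ sheets. Its contribution to (\ref{calm}) is bounded by the induction hypothesis.

On $X^+$ we have $1-|z|\approx\sigma_R$. Cover $D(c_R,\ell)$ by boundedly many disks of radius $\rho_0\ell$ with centers in $D(c_R,\ell)$. The components of the preimage of such a disk in $X^+$ are relatively compact in $\D$. So each is mapped onto the disk, and there are at most $m$ of them. By Lemma \ref{sheets}(1), each has diameter at most $\sigma_R$. Hence $E=X^+\cap f^{-1}(D(c_R,\ell))$ has area $O(\sigma_R^2)$. Also $\int_E|f'|^2\,dA\le m\pi\ell^2$. By H\"older's inequality,
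$$
\int_E|f'|^p(1-|z|)^\alpha\,dA\lesssim\sigma_R^\alpha\,(\ell^2)^{p/2}(\sigma_R^2)^{q/2}=\ell^p\sigma_R^\theta .
$$
This proves (\ref{calm}) and completes the induction.
\end{proof}

\begin{thm}\label{spectrum}
Let $0<p<2$ and let $f\in H(\D)$ have bounded valence. If $\alpha+1>\beta(p)$, then $\mu_f$ is finite on compact subsets of $\C$. In particular, if $f$ is bounded, then $\beta_f(p)\le\beta(p)$.
\end{thm}

\begin{proof}
Given $a\in\C$, choose $s\in(1/2,1)$ such that $f\ne a$ on $|z|=s$. Then choose $r>0$ such that $|f-a|>2r$ on this circle. The part of $f^{-1}(D(a,2r))$ outside the circle is a piece, to which Proposition \ref{local} applies. The part inside the circle is relatively compact in $\D$. Hence $\mu_f(D(a,r))<\infty$, and the first statement follows. If $f$ is bounded, we conclude that $f\in\Dp$, and so $\beta_f(p)\le\alpha+1$, for every admissible $\alpha$.
\end{proof}

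\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\alpha$ be admissible, let $\phi$ have bounded valence, and write $d=1-|a|$. By the Schwarz--Pick lemma,
\begin{align}\label{schwarz}
1-|z|\le2\,\frac{1+|\phi(0)|}{1-|\phi(0)|}\,(1-|\phi(z)|).
\end{align}
So for all small $d$, the set $\phi^{-1}(D(a,d/4))$ is a piece of height $O(d)$. Proposition \ref{local} gives
$$
\mu_\phi(D_a)\lesssim d^{p+\theta}=d^{\alpha+2}.
$$
For the remaining $a$ the same bound holds because $\mu_\phi$ is finite, by Theorem \ref{spectrum}. Now apply Lemma \ref{carleson}.

If $\alpha+1<\beta(p)$, some bounded univalent function lies outside $\Dp$. A constant multiple $\phi$ of it is a self-map of $\D$, and $C_\phi z=\phi\notin\Dp$.
\end{proof}

We now obtain the coefficient estimate described in the Introduction.

\begin{cor}\label{coeff}
Suppose that $f=\sum a_nz^n$ has bounded valence and $|f(z)|=O((1-|z|)^{-\lambda})$, where $\lambda>\beta(1)$. Then $a_n=O(n^{\lambda-1})$. In particular this holds for every $\lambda\ge1/4$. There is an absolute constant $\eps_0>0$ such that $a_n=O(n^{-3/4-\eps_0})$ for every bounded $f$ of bounded valence.
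\end{cor}

\begin{proof}
Take $p=1$, and choose $\alpha$ so that $\theta=\alpha+1$ lies strictly between $\beta(1)$ and $\lambda$. Cover the annulus $2^j\le|w|\le2^{j+1}$ by boundedly many disks $D(a,2^{j-2})$ with centers in the annulus. For large $j$, the growth hypothesis shows that $f^{-1}(D(a,2^{j-1}))$ is a piece of height $O(2^{-j/\lambda})$. By Proposition \ref{local}, the $\mu_f$-measure of the annulus is $O(2^{j(1-\theta/\lambda)})$. Together with Theorem \ref{spectrum}, this gives $\mu_f(D(0,T))\lesssim T^{1-\theta/\lambda}$ for $T\ge1$.

On $1-1/n<|z|<1-1/(2n)$ we have $|f|\lesssim n^\lambda$. Hence, for $n\ge2$,
$$
n|a_n|\lesssim\int_0^{2\pi}\bigl|f'\bigl((1-1/n)e^{it}\bigr)\bigr|\,dt\lesssim n^\theta\mu_f\bigl(D(0,Cn^\lambda)\bigr)\lesssim n^\lambda .
$$
The last two assertions follow because $\beta(1)<1/4$, by (\ref{BIPS}).
\end{proof}

\begin{rem}
We have not decided whether Theorem \ref{main}(1) extends to the single value $\alpha+1=\beta(p)$. The exact value of $\beta(p)$ is unknown, and any new bound for it transfers to Theorem \ref{main}(1) and Corollary \ref{coeff}.
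\end{rem}

\section{Composition semigroups on $\Dp$}

In this section $\alpha$ need not be admissible. Let $\{\phi_t\}$ be a semigroup other than the trivial one, and let $G$ be its infinitesimal generator. Thus $\partial_t\phi_t=G\circ\phi_t=G\phi_t'$. We use two standard representations of $G$; see \cite{BP} and \cite[Ch.~10]{BCD}:
\begin{align}\label{generator}
G(z)=(\bar\tau z-1)(z-\tau)k_1(z)=G(0)-\overline{G(0)}z^2-zk_2(z).
\end{align}
Here $|\tau|\le1$, and $k_1$, $k_2$ are analytic with nonnegative real part. Aleman and Kouroupis \cite{AK} used this structure to estimate negative powers of $\phi_t'$. We need positive powers, localized to the disks $D_a$.

Write $y=1-|z|^2$. The Schwarz--Pick lemma gives $|k_j'|\le2\re k_j/y$. From the second formula in (\ref{generator}),
$$
|z|^2\re k_2=y\re(\bar zG(0))-\re(\bar zG),
$$
and $|k_2|\le2|G|+4|G(0)|$ for $|z|\ge1/2$. Differentiating that formula, we obtain
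\begin{align}\label{Gprime}
|G'|\le14|G(0)|+2|G|-\frac{8\re(\bar zG)}{y},\qquad 1/2\le|z|<1 .
\end{align}

\begin{prop}\label{flow}
For each $b>0$ there are constants $t_0>0$ and $C$ such that
$$
\int_{\phi_t^{-1}(D_a)}|\phi_t'|\,y^{b-1}\,dA\le C(1-|a|)^{b+1},\qquad a\in\D,\quad 0\le t\le t_0 .
$$
\end{prop}

\begin{proof}
Let $t\le1$, $d=1-|a|$, $D_a'=D(a,d/4)$ and $E=\phi_t^{-1}(D_a')$. By (\ref{schwarz}), there is a constant $C_1$, independent of $t$ and $a$, such that $y\le C_1d$ on $E$. Choose $d_0>0$ so small that $4C_1d_0\le b$, and that $|z|>1/2$ and $G(z)\ne0$ whenever $y\le C_1d_0$. If $\tau\in\D$, require also that $2d_0\le1-|\tau|$.

As $t\to0$, $\phi_t(z)\to z$ locally uniformly. By Rouch\'e's theorem and univalence, there is a $t_0\le1$ such that $\phi_t^{-1}(D_a)\subset D(0,1-d_0/2)$ whenever $t\le t_0$ and $d\ge d_0$. The estimate is clear for such $a$, so assume that $d<d_0$.

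Put $\Gamma=|G(a)|$. The first formula in (\ref{generator}), with the bound $|k_1'/k_1|\le2/y$, shows that $|G|\approx\Gamma$ on $D_a'$.

Suppose first that $|G|\le d/16$ on $D_a'$. A solution of $\dot z=-G(z)$ starting in $D_a$ then stays in $D_a'$ up to time $1$. So $\phi_t^{-1}(D_a)\subset D_a'$. On $\phi_t^{-1}(D_a)$ we thus have $y\approx d$, and $|\phi_t'|\lesssim1$ by the Schwarz--Pick lemma. The estimate follows.

\smallskip
We may therefore assume that $\Gamma\gtrsim d$. On $E$ we have $|\phi_t'|\approx\Gamma/|G|$. Since $\phi_t$ is univalent, the measure $d\nu=|G|^{-2}dA$ satisfies $\nu(E)\lesssim d^2/\Gamma^2$.

Take a smooth $\psi\ge0$ with compact support in $D_a'$, such that $\psi=1$ on $D_a$, $\psi\le1$ and $|\nabla\psi|\lesssim1/d$. Put $\Psi=\psi\circ\phi_t$. Then $|G||\nabla\Psi|\lesssim\Gamma/d$, and hence
\begin{align}\label{errors}
\int_Ey^b\bigl(1+|G||\nabla\Psi|\bigr)\,d\nu\lesssim d^b\,\frac\Gamma d\,\frac{d^2}{\Gamma^2}=\frac{d^{b+1}}\Gamma .
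\end{align}

For $\eta>0$, let $Y=(y^b-\eta)_+$, which has compact support in $\D$. Consider the finite integral
$$
J=\int_{\{Y>0\}}\frac{\Psi}{|G|}\,y^{b-1}\,dA .
$$
Integrate by parts along radii, noting that $\Psi=0$ for $|z|\le1/2$, and then use (\ref{Gprime}) and (\ref{errors}). This gives
\begin{align*}
bJ&\le\int Y\bigl(|G||\nabla\Psi|+\Psi|G'|\bigr)\,d\nu\\
&\le\frac{Cd^{b+1}}\Gamma+2\int\frac{Y\Psi}{|G|}\,dA-8\int\Psi\,\frac Yy\,\re(\bar zG)\,d\nu .
\end{align*}
The middle term is at most $2C_1dJ\le bJ/2$.

For the last term, regard $Y$ as a function of $y$ and put $Z=\int_0^yY(s)\,ds/s$. Then $Z$ has compact support in $\D$ and $0\le Z\le y^b/b$. Viewing $G$ as a real vector field, we have $G\cdot\nabla Z=-2(Y/y)\re(\bar zG)$. The field $G/|G|^2=1/\overline G$ has zero divergence. So the last term equals
$$
4\int\Psi\,(G\cdot\nabla Z)\,d\nu=-4\int Z\,(G\cdot\nabla\Psi)\,d\nu ,
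$$
which is $O(d^{b+1}/\Gamma)$ by (\ref{errors}).

We conclude that $J\lesssim d^{b+1}/\Gamma$, uniformly in $\eta$. Let $\eta\to0$, and recall that $|\phi_t'|\approx\Gamma/|G|$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\alpha>p-2$, so that $\theta>0$. We claim that, for some $t_0>0$,
\begin{align}\label{semicarl}
\mu_{\phi_t}(D_a)\lesssim d^{\alpha+2},\qquad d=1-|a|,\quad t\le t_0 .
\end{align}

Suppose $p\ge1$. On $\phi_t^{-1}(D_a)$ the Schwarz--Pick lemma gives $|\phi_t'|\lesssim d/y$, and so
$$
|\phi_t'|^py^\alpha\lesssim d^{p-1}|\phi_t'|\,y^{\theta-1}.
$$
Proposition \ref{flow} with $b=\theta$ now gives (\ref{semicarl}).

Suppose $p<1$. Apply Littlewood's subordination theorem, in the Bergman space with weight $y^\alpha$, to $(1-\bar aw)^{-\alpha-2}$. This shows that $\int_{\phi_t^{-1}(D_a)}y^\alpha\,dA\lesssim d^{\alpha+2}$ for $t\le1$. Now (\ref{semicarl}) follows from H\"older's inequality and Proposition \ref{flow} with $b=\alpha+1$.

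By Lemma \ref{carleson}, the operators $C_t$, $t\le t_0$, are uniformly bounded on $\Dp$. By (SG2), every $C_t$ is bounded.

The polynomials are dense in $\Dp$, so it remains to show that $C_tf\to f$ for each polynomial $f$. Choose $\alpha_1$ with $\max\{-1,p-2\}<\alpha_1<\alpha$. By what has been proved, $\|C_tf-f\|_{p,\alpha_1}$ is bounded for small $t$. Hence
$$
\int_{s<|z|<1}|(C_tf-f)'|^p(1-|z|)^\alpha\,dA\lesssim(1-s)^{\alpha-\alpha_1},
$$
uniformly for small $t$. On $|z|\le s$, both $C_tf-f$ and its derivative tend to $0$ uniformly. Letting $t\to0$ and then $s\to1$ gives $\|C_tf-f\|_{p,\alpha}\to0$.

Conversely, if $-1<\alpha\le p-2$, then $p>1$ and $\Dp\subset\B_p$. The semigroup constructed in \cite[Prop.~3.5]{AJS} has $C_tz=\phi_t\notin\B_p$ for large $t$, so it does not act on $\Dp$.
\end{proof}

\begin{rem}
The two thresholds in Theorem \ref{main} are different. For example, $\beta(1)>0.23$ by \cite{BS2}. So for $-1<\alpha\le-0.77$, every semigroup is strongly continuous on $\mathcal D^1_\alpha$, although some univalent self-maps do not even belong to this space.
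\end{rem}

\end{document}
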